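\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\scprd}[1]{\left\langle #1 \right\rangle}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\inn}{\operatorname{int}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ol}{\overline}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cond}[thm]{Condition}

\title{Gains and decay rates for attractors of generic semilinear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

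\begin{document}
\maketitle

\begin{abstract}
\small\noindent
We show that the robustness of global attractors cannot be quantified, not even generically.
There is a $C^1$-open set of dissipative semilinear systems in which, whatever asymptotic gain
and whatever rate of attraction are prescribed, the generic system violates both. We also
characterize the attractors that have a linear input-to-state gain. As an application, the generic
scalar reaction-diffusion equation in any space dimension is exponentially input-to-state stable
w.r.t.~its attractor, whereas no generic estimate exists for reaction-diffusion systems.
\end{abstract}

\section{Introduction}

This paper deals with disturbed semilinear systems
\begin{align} \label{eq:sys}
\dot{x}(t) = Ax(t) + g(x(t)) + hu(t)
\end{align}
in a Hilbert space $X$, and in particular with reaction-diffusion equations and systems. Here $A$
generates a semigroup, $g$ is a nonlinearity, and the disturbance $u$ takes values in a Hilbert
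space $U$ and enters through $h \in L(U,X)$. The undisturbed system is assumed to have a global
attractor $\Theta$, and $\norm{x}_\Theta$ denotes the distance from $x$ to $\Theta$. Schmid,
Kapustyan and Dashkovskiy~\cite{SKD} proved for two large classes of such systems that
\begin{align} \label{eq:AG}
\limsup_{t\to\infty} \norm{x(t)}_\Theta \le \gamma(\norm{u}_\infty)
\end{align}
for some asymptotic gain $\gamma \in \mathcal{K}$ and all $u$ in a ball. They also obtained a
practical version and, in~\cite{DKS}, a local version of the input-to-state stability estimate
\begin{align} \label{eq:ISS}
\norm{x(t)}_\Theta \le \beta(\norm{x(0)}_\Theta,t) + \gamma(\norm{u}_\infty) \qquad (t \ge 0).
\end{align}
A soft argument shows that~\eqref{eq:ISS} in fact holds globally (Proposition~\ref{prop:ISS}). None
of these results, however, says how small a disturbance must be, or how long one must wait, to come
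within a given distance of $\Theta$.

No such information can hold for every system, as one sees from $\dot{x} = -\phi(x) + u$ with an
increasing $\phi$ that is very flat at $0$. But this example is destroyed by arbitrarily small
perturbations. For gradient systems, generically all equilibria are hyperbolic, and then $\Theta$
attracts exponentially and is H\"older continuous under perturbations~\cite{BV}. So the real question
is whether a \emph{typical} dissipative system has an exponential rate and a H\"older gain or, failing
that, any rate and gain that can be named in advance.
\smallskip

Our main result (Theorem~\ref{thm:main}) answers this question in the negative, for the $C^1$
topology. We construct a non-empty open set $\mathcal{O}$ of nonlinearities for the system
$\dot{x} = -x + g(x) + u$ in $\R^7$ with the following property. Let $\gamma \in \mathcal{K}$ and
$\rho \in \mathcal{L}$ be arbitrary. Then, for the generic $g \in \mathcal{O}$, no multiple of $\gamma$
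satisfies~\eqref{eq:AG}, even for small disturbances, and the undisturbed flow $S_g$ satisfies
\begin{align*}
\limsup_{t\to\infty} \frac{\dist(S_g(t)B_0,\Theta_g)}{\rho(t)} = \infty
\qquad \text{and} \qquad
\limsup_{\tilde g\to g} \frac{\dist(\Theta_{\tilde g},\Theta_g)}{\gamma(\norm{\tilde g-g}_{C^1})} = \infty
\end{align*}
for a fixed ball $B_0$. Thus the purely qualitative form of~\eqref{eq:AG} and~\eqref{eq:ISS} cannot be
improved by discarding a meagre set of systems.

Our second result (Theorem~\ref{thm:linear}) describes the opposite extreme. Under a
differentiability assumption on the system, but with no assumption on the shape of $\Theta$, a linear
gain in~\eqref{eq:ISS} for a non-meagre set of scalar input channels already forces
\begin{align} \label{eq:eISS-intro}
\norm{x(t)}_\Theta \le C \e^{-\omega t} \norm{x(0)}_\Theta + C\norm{hu}_\infty
\end{align}
for all $h$. This happens precisely when the adjoint linearization contracts the normal vectors of
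$\Theta$, and we give a formula for the slope of the gain. We conclude that~\eqref{eq:eISS-intro} is
generic for scalar reaction-diffusion equations in every space dimension, while the negative result
holds for systems of seven such equations.
\smallskip

To prove the main result, we show that for densely many $g \in \mathcal{O}$ an arbitrarily small
perturbation can remove a periodic orbit, together with a fixed neighborhood of one of its points,
from the attractor. Destroying a non-hyperbolic periodic orbit is not enough for this, because other
trajectories of the attractor will usually drift slowly through the place where the orbit was. We
therefore create periodic orbits whose stable dynamics is conformal and has a dimension larger than
that of the attractor. There is then room to sweep all incoming trajectories of the attractor to one
side, and to place the non-hyperbolic orbit on the other side.
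\smallskip

That individual attractors may attract arbitrarily slowly is well known and is the reason why
exponential attractors were introduced, see the survey~\cite{Ze}. It is also known that attractors
depend continuously on the system on a residual set~\cite{BaPi}, \cite{HOR}. We know of no earlier
result that excludes a generic rate or a generic modulus of continuity. Our construction borrows
from $C^1$ dynamics. It uses a blender in the sense of Bonatti and D\'iaz~\cite{BD}, the permutation of
expanded directions from~\cite{BDP}, and a theorem of Bonatti, Gourmelon and Vivier~\cite{BGV}. Closest
to it are the flexible periodic points of Bonatti and Shinohara~\cite{BS15}, \cite{BS18}. The idea of
repositioning a strong stable manifold while the dynamics is conformal, and weakening an eigenvalue
afterwards, is theirs. They use it, in two stable dimensions, to split chain recurrence classes. The
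final Baire argument follows the pattern of~\cite{Ka}.

As for linear gains, it is classical that they follow from exponential stability (compare~\cite{Gr}).
Our converse is in the spirit of~\cite{Da} and~\cite{PT}. For Morse--Smale equations, linear
perturbation estimates have been obtained by shadowing on inertial manifolds~\cite{AS}. Without such
manifolds, \cite{ACT} gives Lipschitz shadowing on the attractor and H\"older shadowing near it.
\smallskip

Throughout, $\R^+_0 := [0,\infty)$ and $\dist(M,\Theta) := \sup_{x \in M}\norm{x}_\Theta$. The comparison
classes $\mathcal{K}$, $\mathcal{L}$, $\mathcal{KL}$ are the usual ones~\cite{SKD}. In particular,
$\mathcal{L}$ consists of the continuous functions decreasing strictly to $0$. A property is
\emph{generic} iff it holds on a countable intersection of open dense sets. Smooth means $C^\infty$,
$\dim_H$ is the Hausdorff dimension, $|\cdot|$ is the Euclidean norm of a coordinate vector, and $C^1_b$
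is the Banach space of bounded $C^1$ maps with bounded derivative.

\section{Some preliminaries}

\subsection{Input-to-state stability}

We write $x(t,x_0,v)$ for the solution with initial value $x_0$ and forcing
$v \in L^\infty(\R^+_0,X)$, so that $v = hu$ in~\eqref{eq:sys}, and we set $S(t) := x(t,\cdot,0)$.

\begin{cond} \label{cond:basic}
The solution $x(t,x_0,v)$ is continuous in $t$, depends on $v$ only through $v|_{[0,t]}$, and satisfies
$x(t+s,x_0,v) = x(t,x(s,x_0,v),v(\cdot+s))$. Moreover,
\begin{itemize}
\item[(i)] $\norm{x(t,x_0,v)} \le c_0(\e^{-\omega_0 t}\norm{x_0} + 1 + \norm{v}_\infty)$ with constants
$c_0, \omega_0 > 0$
\item[(ii)] for all $R, T > 0$ there is an $L$ with
$\norm{x(t,x_0,v) - S(t)y_0} \le L(\norm{x_0-y_0} + \norm{v}_\infty)$ whenever $t \le T$ and
$\norm{x_0}, \norm{y_0}, \norm{v}_\infty \le R$
\item[(iii)] $S$ has a global attractor, that is, a compact set $\Theta$ with $S(t)\Theta = \Theta$ for all
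$t$ and $\dist(S(t)M,\Theta) \to 0$ as $t \to \infty$ for all bounded $M$.
\end{itemize}
\end{cond}

For both classes of systems in~\cite{SKD}, this follows from the estimates of Section~4 of that paper
and Gr\"onwall's lemma. The next proposition settles the question on non-local estimates raised
in~\cite{DKS}. Its proof is a superposition argument as in~\cite{MW}.

\begin{prop} \label{prop:ISS}
Suppose Condition~\ref{cond:basic} is satisfied. Then there are $\beta \in \mathcal{KL}$ and
$\gamma \in \mathcal{K}$ with
$\norm{x(t,x_0,v)}_\Theta \le \beta(\norm{x_0}_\Theta,t) + \gamma(\norm{v}_\infty)$ for all $t$, $x_0$, $v$.
\end{prop}

\begin{proof}
Let $F(p,r,t)$ be the supremum of $\norm{x(s,x_0,v)}_\Theta$ over $s \ge t$, $\norm{x_0}_\Theta \le p$ and
$\norm{v}_\infty \le r$. By~(i), there is a ball $M$ that absorbs bounded sets uniformly for $r \le 1$ and
contains all solutions with $p, r \le 1$. Given $\eps > 0$, choose $T$ with
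$\dist(S(T)M,\Theta) \le \eps$. By~(ii), for $r \le 1$ we have $\norm{x(s+T)}_\Theta \le \eps + Lr$ whenever
$x(s) \in M$, and $\norm{x(s)}_\Theta \le L(p+r)$ whenever $s \le T$ and $p \le 1$. So the finite
nondecreasing function
\[ r \mapsto F(r,r,0) + \sup_p \lim_{t\to\infty} F(p,2r,t) \]
tends to $0$ as $r \to 0$ and is bounded by some $\gamma \in \mathcal{K}$.

Put $\beta_0(p,t) := \sup_{r>0} (F(p,r,t) - \gamma(r))^+$. Only $r \le p$ contribute, so
$\beta_0(p,t) \le \gamma(p)$. The contribution of each interval $[2^{-j-1}p,2^{-j}p]$ tends to $0$ as
$t \to \infty$, and that of $(0,2^{-j}p]$ has a limit not exceeding $\gamma(2^{-j}p)$. Hence
$\beta_0(p,t) \to 0$. Being monotone in both variables, $\beta_0$ therefore has a majorant in
$\mathcal{KL}$.
\end{proof}

\subsection{Tools from smooth dynamics}

Besides the elementary theory of cone fields and horseshoes (Chapter~6 of~\cite{KH}), we use three known
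results. A periodic sequence $(A_j)$ in $GL(d,\R)$ is called \emph{$\ell$-dominated} iff there is a splitting
$\R^d = E_j \oplus F_j$ into non-zero subspaces, of the same period, with $A_jE_j = E_{j+1}$,
$A_jF_j = F_{j+1}$ and $2|A_{j+\ell-1}\cdots A_j v| \le |A_{j+\ell-1}\cdots A_j w|$ for all unit vectors
$v \in E_j$, $w \in F_j$.

\begin{lm} \label{lm:tools}
\begin{itemize}
\item[(i)] \textnormal{\cite{DO}} Suppose $f$ is $C^1$ near a compact set $\Lambda = f(\Lambda) \subset \R^d$ and
the product of the three largest singular values of $Df$ is less than $1$ on $\Lambda$. Then
$\dim_H \Lambda \le 3$.
\item[(ii)] \textnormal{\cite{Fr}} Suppose $f$ is smooth, $p_1, \dots, p_n$ are distinct interior points of its
domain, and $\norm{T_j - Df(p_j)} \le \eps$. Then $f$ can be changed smoothly, in arbitrarily small
neighborhoods of these points, so as to equal $f(p_j) + T_j(\cdot - p_j)$ near $p_j$. The change has $C^1$
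norm at most $C\eps$, with $C$ independent of $f$ and of the points.
\item[(iii)] \textnormal{\cite{BGV}} For all $d$, $K$ and $\eps > 0$ there are $\ell$ and $n_0$ with the following
property. If $(A_j)$ has period $n \ge n_0$, satisfies $\|A_j^{\pm 1}\| \le K$ and is not $\ell$-dominated, then
there are $A_j'$ with $\|A_j' - A_j\| \le \eps$ such that the eigenvalues of $A_n' \cdots A_1'$ are all real and
of the same modulus.
\end{itemize}
\end{lm}

\section{Absence of generic gains and decay rates}

We first work with maps and pass to differential equations at the end. Let $B$ be the closed ball of
radius $10$ around $0$ in $\R^6$. Let $e_1, \dots, e_5$ be the standard basis of $\R^5$ and let $\Pi$ be the
cyclic permutation $\Pi e_i := e_{i+1}$, with $e_6 := e_1$. Note that $\Pi \in SO(5)$.

\subsection{Periodic orbits that can be removed}

Let $f: B \to \inn B$ be a smooth embedding. Adapting a term from~\cite{BS15}, we call a periodic point $q$
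of minimal period $n$ \emph{$\eps$-flexible} iff there are affine coordinates $(s,y) \in \R \times \R^5$ centered
at $q$ and numbers $\mu > 1 > \lambda > 0$ such that
\begin{align} \label{eq:flex}
f^n(s,y) = (\mu s, \lambda \Pi y) \qquad \text{near } q
\end{align}
and such that the linear map $(s,y) \mapsto (0,Ny)$, where $Ny := \lambda^{-1} y_2 e_1$, has norm at most $\eps$
w.r.t.~the \emph{original} Euclidean norm of $\R^6$. So the coordinates are strongly distorted.

\begin{lm} \label{lm:local}
Suppose $q$ is $\eps$-flexible for $f$ with $\eps < 1/2$, and $K \subset B$ is compact with $\dim_H K \le 3$.
Then there is a compact set $Z \subset B \setminus K$ with the following property. For every small $\kappa > 0$
there are a smooth family $(H_\tau)_{\tau \in [0,\tau_*]}$ of diffeomorphisms of $\R^6$, a point $x_* \in \inn B$
and a neighborhood $V$ of $x_*$ such that
\begin{itemize}
\item[(i)] $H_\tau = \id$ outside the $\kappa$-ball around $q$, and $\norm{DH_\tau - I} \le 2\eps$
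\item[(ii)] $x_*$ is a periodic point of $H_{\tau_*} \circ f$
\item[(iii)] for every $\tau < \tau_*$, each point of $V$ lies on the forward orbit, under $H_\tau \circ f$, of a
point at distance at most $\kappa$ from $Z$.
\end{itemize}
\end{lm}

\begin{proof}
We use the coordinates from~\eqref{eq:flex}. We scale them so that~\eqref{eq:flex} holds on
$\{|s| \le 1, |y| \le 1\}$ and the first $n-1$ images of this set miss $q$. Put $L := \lambda\Pi$ and
$e := (1,\dots,1)/\sqrt{5}$, so that $Le = \lambda e$ and $L^5 = \lambda^5 I$.
\smallskip

As a first step, we find a change of the variable $y$ that commutes with $L$ and after which a cone around
$e$ is free of $K$. The set
\[ F := \bigcup_{j \in \Z} L^j \{ y : (0,y) \in K,\ \lambda \le |y| \le 1 \} \]
is closed in $\R^5 \setminus \{0\}$ and satisfies $LF = F$ and $\dim_H F \le 3$. Choose a smooth $\theta \ge 0$
that is positive on $[\lambda,1]$ and supported in $(\lambda^{3/2},\lambda^{-1/2})$. For $c \in \R^5$, define
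$\Phi(0) := 0$ and
\[ \Phi(y) := y + \sum_{j\in\Z} \theta(\lambda^{-j}|y|) L^j c \qquad (y \ne 0). \]
Then $\Phi \circ L = L \circ \Phi$ and $D\Phi - I = O(|c|)$ uniformly on $\R^5 \setminus \{0\}$. So, for small $c$,
the map $\Phi$ is bi-Lipschitz and a diffeomorphism of $\R^5 \setminus \{0\}$.

For $t \in [\lambda,1]$ we have $\Phi(te) = te + P(t)c$, where $P(t)$ is a non-trivial combination of two
consecutive powers of $\Pi$ with nonnegative coefficients. As $-1$ is not an eigenvalue of $\Pi$, the matrix
$P(t)$ is invertible. The vectors $c$ for which some $\Phi(te)$ lies in $F$ thus form the image of
$[\lambda,1] \times F$ under the locally Lipschitz map $(t,y) \mapsto P(t)^{-1}(y - te)$. This image has dimension
at most $4$, so we can fix an arbitrarily small $c$ outside it. Then $\Phi^{-1}(F)$ misses the whole ray through
$e$. Being invariant under multiplication by $\lambda^5$, it has a compact set of directions. Hence there is a
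closed circular cone $C$ around $e$, of positive aperture, with $\Phi(C) \cap F = \emptyset$. The compact set
\[ Z := \{ (0,y) : y \in \Phi(C),\ \lambda \le |y| \le 1 \} \]
is therefore disjoint from $K$.
\smallskip

As a second step, we define a model perturbation of $L$. Put $\tau_* := 1 - \lambda^5$ and
\[ M_\tau := (I + \tau N)L = \lambda \Pi + \tau e_1 e_1^\top \qquad (\tau \in [0,\tau_*]). \]
These matrices have nonnegative entries and do not increase the norm
\[ |y|_* := |y_1| + \lambda^4|y_2| + \lambda^3|y_3| + \lambda^2|y_4| + \lambda|y_5|. \]
Their characteristic polynomial is $z^5 - \tau z^4 - \lambda^5$, so $M_\tau^j \to 0$ as $j \to \infty$ for
$\tau < \tau_*$. On the other hand, $M_{\tau_*}$ fixes $(1,\lambda,\dots,\lambda^4)$.

Let $W$ be a $|\cdot|_*$-ball around $0$ containing $\{|y| \le 1/\lambda\}$ and choose $r_1$ with
$W \subset \{|y| < r_1\}$. Let $\phi^t$ be the gradient flow of $-\scprd{e,\cdot}$ on the unit sphere. It commutes
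with $\Pi$ and moves every point other than $e$ towards $-e$. So there is a $t_0$ such that, for $t \ge t_0$, it maps
all unit vectors outside $C$ to vectors with negative entries. Choose smooth functions $\chi$ and $a$ such that
\begin{itemize}
\item $0 \le \chi \le 1$, $\chi$ has compact support in $(0,1)$, and $\chi(r_*) = 1$ for some $r_*$
\item $a \ge 0$, $a$ has compact support in a bounded interval $(r_1,r_2)$, and
$\sum_{j\in\Z} a(\lambda^j r) \ge t_0$ for all $r > 0$.
\end{itemize}
By letting them vary slowly over long intervals of $\log r$, we can make $r|\chi'(r)|$, $a(r)$ and $r|a'(r)|$
uniformly as small as we please. Now set
\[
G_\tau(y) := \begin{cases} y + \tau\chi(|y|)Ny, & |y| \le 1, \\ |y|\,\phi^{a(|y|)}(y/|y|), & |y| \ge 1, \end{cases}
\qquad \text{and} \qquad T_\tau := G_\tau \circ L.
\]
The map $G_\tau$ is smooth and is the identity near $0$ and for $|y| \ge r_2$. With a smooth compactly supported
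$\psi: \R \to [0,1]$ that equals $1$ on $[-1,1]$, we further set
\[ \tilde H_\tau(s,y) := \big(s,\ y + \psi(s)(\Phi \circ G_\tau \circ \Phi^{-1}(y) - y)\big). \]
At every point, $D\tilde H_\tau - I$ is the map $(s,y) \mapsto (0,Ny)$ times a number from $[0,1]$, plus an error. The
coordinates being fixed, this error is uniformly as small as we please if we choose first $c$, then $\chi$ and $a$,
and finally $\psi$ with a small derivative. We can thus achieve $\|D\tilde H_\tau - I\| \le 2\eps < 1$ in the
original norm. In particular, $\tilde H_\tau$, $G_\tau$ and $T_\tau$ are diffeomorphisms.
\smallskip

As a third step, we follow the backward orbits of $T_\tau$. By construction,
\begin{align} \label{eq:T}
T_\tau y = M_{\tau\chi(\lambda|y|)}\,y \quad (|y| < r_1)
\qquad \text{and} \qquad
|T_\tau y| = \lambda|y| \quad (y \notin W).
\end{align}
So $W$ and $\{|y| < r_1\}$ are forward invariant. Let $y_*$ be the positive multiple of
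$(1,\lambda,\dots,\lambda^4)$ with $\lambda|y_*| = r_*$. Then $T_{\tau_*}y_* = y_*$. Let $V_0 \subset W$ be a
neighborhood of $y_*$ that consists of vectors with positive entries. We claim that for $\tau < \tau_*$ and
$y^0 \in V_0$ the preimages $y^j := T_\tau^{-j}y^0$ satisfy
\begin{align} \label{eq:claim}
|y^j| \longrightarrow \infty \qquad \text{and} \qquad y^j \in C \quad \text{whenever } |y^j| \ge r_2.
\end{align}
Indeed, on $W$ the map $T_\tau$ acts by nonnegative matrices that are entrywise at most $M_\tau$. Hence
$T_\tau^j W$ shrinks to $0$, and so $y^j \notin W$ for large $j$. The first assertion now follows from~\eqref{eq:T}.

Assume that $|y^j| \ge r_2$ and $y^j \notin C$. The first image of $y^j$ in $\{|y| < r_1\}$ has the direction
$\Pi^i\phi^t(y^j/|y^j|)$ with some $i$ and with $t = \sum_{k \in \Z} a(\lambda^k|y^j|) \ge t_0$. So its entries are
negative. By~\eqref{eq:T}, no later image has a positive entry. This contradicts $y^0 \in V_0$ and
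proves~\eqref{eq:claim}.
\smallskip

As a fourth and last step, we shrink the model. Let $\sigma$ be a large power of $\lambda^5$ and put
\[ H_\tau := \sigma\tilde H_\tau(\cdot/\sigma), \qquad x_* := (0,\sigma\Phi(y_*)), \qquad
V := [-\sigma,\sigma] \times \sigma\Phi(V_0). \]
For small $\sigma$, assertion~(i) holds and $(H_\tau \circ f)^n = H_\tau \circ f^n$ on $\{|s| \le 1, |y| \le 1\}$. This
gives~(ii). For $\tau < \tau_*$, the preimages of $(s,\sigma\Phi(y^0)) \in V$ under $H_\tau \circ f^n$ are the points
$(\mu^{-j}s,\sigma\Phi(y^j))$, as long as the second component has norm at most $1$. This norm is $O(\sigma)$ until
$|y^j|$ reaches $r_2$, and from then on it grows by the factor $1/\lambda$ in each step. So it lies in $[\lambda,1]$
for some $j$ with $|y^j| \ge r_2$. For this $j$, we have $\sigma\Phi(y^j) = \Phi(\sigma y^j) \in \Phi(C)$
by~\eqref{eq:claim}. The corresponding preimage is thus at distance $O(\sigma)$ from $Z$, uniformly in $\tau$, which
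proves~(iii).
\end{proof}

\subsection{Persistent flexibility}

We now construct an open set of embeddings in which flexible points are always within reach. In this subsection,
$(s,y)$ are the standard coordinates of $\R \times \R^5$. For $i = 1,\dots,4$, put
\[ s_i := i - 5/2, \qquad I_i := [s_i - 1/4, s_i + 1/4], \qquad Q_i := I_i \times [-2,2]^5 \subset Q := [-2,2]^6. \]
With $J$ the rotation of the plane by $\pi/2$, define the $5 \times 5$ matrices $A_1 := \diag(3J,2J,1)$ and
$A_2 := \diag(3,2J,J)$. Choose the following smooth objects:
\begin{itemize}
\item an embedded curve $c: [-11,11] \to [-4,4]^2$ with $c(s) = (12(s-s_i),s_i/2)$ on $I_i$, and its unit normal
$\nu$, which equals $(0,1)$ on each $I_i$
\item a path $A(s)$ of matrices with positive determinant that equals $A_1$, $A_2$, $I$, $I$ on $I_1, \dots, I_4$
\item functions $\chi$ with values in $[0,1]$ and $b$ with values in $[-1/4,1/4]$ such that $(\chi,b)$ equals $(0,0)$,
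$(0,0)$, $(1,1/4)$, $(1,-1/4)$ on $I_1, \dots, I_4$
\item a function $\sigma: \R \to [-3,3]$ with $\sigma' > 0$ and $\sigma(t) = 5t/4$ for $|t| \le 2$.
\end{itemize}
For $\eta > 0$, we define $f_0(s,y) := (s',y')$ by $z := A(s)y$ and
\begin{gather*}
(s',y_5') := c(s) + \eta z_5\nu(s), \qquad y_j' := \eta z_j \quad (j = 2,3,4), \\
y_1' := (1-\chi(s))\eta z_1 + \chi(s)\sigma(z_1) + b(s).
\end{gather*}
For small $\eta$, this is an orientation-preserving embedding of $B$ into $\inn B$. Indeed, $(s',y_5')$ determines
$(s,z_5)$ by the tubular neighborhood theorem, and then each other $y_j'$ is increasing in $z_j$. In the variables
$(s,z)$, the derivative is bounded uniformly in $\eta$ and four of its six columns are $O(\eta)$. So the product of
the three largest singular values of $Df_0$ is $O(\eta)$. We fix a small $\eta$. On the sets $Q_i$, the map is affine:
\begin{align} \label{eq:branches}
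\begin{split}
f_0(s,y) &= \big(12(s-s_i),\ \tfrac{s_i}{2}e_5 + \eta A_i y\big) \qquad (i = 1,2), \\
f_0(s,y) &= \big(12(s-s_i),\ \tfrac{s_i}{2}e_5 \pm \tfrac14 e_1 + \diag(\tfrac54,\eta,\eta,\eta,\eta)y\big) \qquad (i = 3,4).
\end{split}
\end{align}
Put $\delta := 1/100$ and $C_r := \{|y| \le r|s|\}$. By~\eqref{eq:branches}, there is an open $C^1$ neighborhood
$\mathcal{F}$ of $f_0$ such that every $f \in \mathcal{F}$ has the following four properties.
\begin{itemize}
\item[(P1)] $f$ embeds $B$ into $\inn B$, and $\Lambda_f := \bigcap_j f^j(B)$ satisfies $\dim_H\Lambda_f \le 3$ by
Lemma~\ref{lm:tools}~(i).
\item[(P2)] On $Q_1 \cup \dots \cup Q_4$, the derivative $Df$ maps each of the cones $C_\delta$ and $C_1$ into itself.
It multiplies the $s$-component of vectors in $C_1$ by at least $10$, and it contracts the set of lines in $C_1$.
So each periodic orbit in this region carries a unique invariant line field in $C_\delta$. Given an orbit and such a
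line field, let $\pi_j$ be the projection onto $\{0\} \times \R^5$ along the $j$th line, and define the \emph{reduced
matrices} $R_j$ by $\pi_{j+1}Df = R_j\pi_j$. They are close to the $5 \times 5$ matrices in~\eqref{eq:branches}. In
particular, they and their inverses are uniformly bounded, $0 < \det R_j < 1$, and a product of $n$ reduced matrices
belonging to $Q_3 \cup Q_4$ has norm at least $(6/5)^n$.
\item[(P3)] $Q_1$, $Q_2$ are the legs of a horseshoe in $Q$ with unstable coordinate $s$, and $Q_3$, $Q_4$ are the legs of
a horseshoe in $Q$ with unstable coordinates $(s,y_1)$. At the fixed point in $Q_1$, the eigenvalues of the reduced
matrix are, by decreasing modulus, two non-real pairs and a real number. At the fixed point in $Q_2$, they are a real
number and two non-real pairs.
\item[(P4)] Call the graph of a $C^1$ map $[-2,2] \to [-2,2]^5$ with slope at most $\delta$ \emph{horizontal}, and call it
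\emph{central} if in addition $|y_1| \le 1/2$ on it. For every horizontal $\Gamma$, both $f(\Gamma \cap Q_1)$ and
$f(\Gamma \cap Q_2)$ contain a central curve. For every central $\Gamma$, at least one of $f(\Gamma \cap Q_3)$ and
$f(\Gamma \cap Q_4)$ does.
\end{itemize}
The last assertion is the blender property. It holds because $y_1$ varies by at most $4\delta$ along $\Gamma$ and
$t \mapsto 5t/4 - 1/4$ maps $[-4\delta,1/2]$ into $[-3/8,3/8]$, and symmetrically for the other sign.

\begin{lm} \label{lm:flex}
Suppose $f \in \mathcal{F}$ is smooth and $\eps > 0$. Then there is a smooth diffeomorphism $H$ with compact support in
$\inn B$ and $\norm{H - \id}_{C^1} \le \eps$ such that $H \circ f$ has an $\eps$-flexible periodic point.
\end{lm}

\begin{proof}
Let $\eps_1 > 0$ be small. We will change $f$ near finitely many interior points, by $O(\eps_1)$ in the $C^1$ norm,
into a smooth map $\tilde f \in \mathcal{F}$ with an $\eps$-flexible point. Then $H := \tilde f \circ f^{-1}$, extended by
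the identity, is as desired.
\smallskip

As a first step, we find a periodic orbit whose reduced matrices can be made conformal. Consider the periodic orbits
of the first horseshoe with itineraries $1^k2^k$. For fixed $\ell$, their reduced matrices are $\ell$-dominated for
only finitely many $k$. Otherwise we could fix the dimension $i$ of the dominating subspace and pass to the limit in the
middle of each of the two blocks. Both fixed points would then have a gap between the moduli of their $i$th and
$(i+1)$st eigenvalues. By~(P3), this requires both $i \in \{2,4\}$ and $i \in \{1,3\}$.

So Lemma~\ref{lm:tools}~(iii) yields a periodic orbit, with itinerary $w = 1^k2^k$ say, and an $\eps_1$-perturbation of
its reduced matrices whose product has real eigenvalues of a common modulus $\alpha$. Triangularize this product with
equal eigenvalues adjacent. An arbitrarily small change of $2 \times 2$ diagonal blocks turns pairs of equal eigenvalues
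into mutually distinct non-real pairs of modulus $\alpha$. Absorbing this change in the last factor, we may assume that
the product is $\alpha P$, where $\det P = 1$ and $P$ has simple eigenvalues of modulus $1$. In particular,
$\sup_{j\in\Z}\|P^j\| < \infty$.
\smallskip

As a second step, we show that there is an $m$ with the following property: for every $O \in SO(5)$, the reduced
matrices of $m$ consecutive rounds of this orbit have an $O(\eps_1)$-perturbation with product $\alpha^m O$. The set
$\{OP^{-j} : O \in SO(5), j \in \Z\}$ is relatively compact in the connected group $SL(5,\R)$. So, if $m$ is large, we can
write every $OP^{-m}$ as $F_m \cdots F_1$ with factors so close to $I$ that all $\tilde F_i := P^{i-m}F_iP^{m-i}$ are
$\eps_1$-close to $I$. Inserting $\tilde F_i$ at the end of the $i$th round, we obtain the product
\[ \alpha^m \tilde F_m P \cdots \tilde F_1 P = \alpha^m F_m \cdots F_1 P^m = \alpha^m O. \]

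As a third step, we build these $m$ rounds into periodic orbits that spend most of their time in $Q_3 \cup Q_4$. By~(P2)
and~(P3), there is an $m'$ such that along every orbit segment with itinerary $w^{m+2m'}$, and for every line field in
$C_\delta$ along it, the reduced matrices of the middle $m$ rounds are $\eps_1$-close to those of the above periodic orbit.

A local unstable manifold of the second horseshoe is an almost flat graph over $(s,y_1) \in [-2,2]^2$. Its slice
$y_1 = 0$ is a horizontal curve. Apply~(P4) to this curve, first along the word $w^{m+2m'}$ and then infinitely often
with the legs $Q_3$, $Q_4$. The resulting nested compact subarcs have a common point. So there is an orbit
$(x_j)_{j\in\Z}$ such that $x_0, \dots, x_l$ have the itinerary $w^{m+2m'}$ and all other $x_j$ lie in $Q_3 \cup Q_4$.

Now take the flat $(s,y_1)$-square through $x_{l+1}$. Iterate it along the legs that contain
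$x_{l+1}, \dots, x_{l+n}$ and then along those that contain $x_{-n}, \dots, x_{-1}$. By~(P3), the result is a graph over
$[-2,2]^2$ that converges, as $n \to \infty$, to the local unstable manifold through $x_0$. The part of the square that
survives shrinks to $x_{l+1}$. We thus get orbit segments $z_0^n, \dots, z_{2n}^n$ with
\[ z_0^n \longrightarrow x_{l+1}, \qquad z_{2n}^n \longrightarrow x_0, \qquad z_j^n \in Q_3 \cup Q_4 \quad (j < 2n). \]
Fix disjoint balls around $x_0$ and $x_l$ that miss $Q_3 \cup Q_4$ and the other points among $x_0,\dots,x_l$. Changing $f$
in these balls, we obtain smooth maps $f_n \to f$ in $C^1$ with $f_n(z^n_{2n}) = x_1$ and $f_n(x_l) = z_0^n$. So $f_n$ has
the periodic orbit $x_1, \dots, x_l, z_0^n, \dots, z_{2n}^n$.

Let $q$ be the point of this orbit at which the middle $m$ rounds begin. Let $E_n$ be the product of the reduced matrices
from the end of these rounds back to $q$. All but boundedly many of its factors form one block belonging to
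$Q_3 \cup Q_4$. By~(P2), we have $\norm{E_n} \to \infty$. We fix $n$ so large that
\begin{align} \label{eq:large}
\norm{f_n - f}_{C^1} \le \eps_1 \qquad \text{and} \qquad \alpha^m\norm{E_n} \ge 4/\eps.
\end{align}

As a fourth and last step, we make $q$ flexible. Since $\det E_n > 0$, there is a singular value decomposition
$E_n = O_1\Sigma O_2$ with $O_1, O_2 \in SO(5)$, $\Sigma = \diag(\sigma_1,\dots,\sigma_5)$, $\sigma_i > 0$ and
$\sigma_2 = \norm{E_n}$. Apply the second step with $O := O_2^{-1}\Pi O_1^{-1}$. This replaces the reduced matrices $R_j$ of
the middle rounds by matrices $R_j' = R_j + O(\eps_1)$. Replace the corresponding derivatives by
$Df_n + (R_j' - R_j)\pi_j$, which does not affect the line field, and keep the other derivatives. Lemma~\ref{lm:tools}~(ii)
realizes all these derivatives by a map $\tilde f \in \mathcal{F}$ that is affine near each point of the orbit.

The product of the reduced matrices of $\tilde f$, starting at $q$, is
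\[ \alpha^m E_n O = O_1(\alpha^m\Sigma\Pi)O_1^{-1}. \]
It maps the vectors of the orthonormal basis $b_i := O_1e_i$ cyclically to positive multiples of one another, and it maps
$b_1$ to $\alpha^m\norm{E_n}b_2$. After rescaling the $b_i$, it therefore becomes $\lambda\Pi$, where $\lambda^5 \in (0,1)$ is
its determinant. The operator $N$ belonging to the rescaled basis maps $\alpha^m\norm{E_n}b_2$ back to $b_1$ and
annihilates the other $b_i$. So $\norm{N} \le \eps/4$ by~\eqref{eq:large}.

The derivative of the return map at $q$ has an eigenvalue $\mu > 1$ on the invariant line, and it has a five-dimensional
stable subspace. By~(P2), this subspace meets $C_1$ only in $0$. So the projection along the invariant line maps it
isomorphically onto $\{0\} \times \R^5$, and both the projection and the inverse of this isomorphism have norm at most $2$.
Lifting the rescaled basis to the stable subspace, we obtain coordinates in which $q$ is $\eps$-flexible.
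\end{proof}

\subsection{The main theorem}

For $g \in C^1_b(\R^7,\R^7)$, we consider the system
\begin{align} \label{eq:ode}
\dot{x}(t) = -x(t) + g(x(t)) + u(t).
\end{align}
It satisfies Condition~\ref{cond:basic} and belongs to the class treated in Section~4.1 of~\cite{SKD}. Its attractor
$\Theta_g$ is the union of the bounded complete undisturbed trajectories and lies in the ball of radius
$\norm{g}_\infty$. Passing to the limit in such trajectories, one sees that
\begin{align} \label{eq:usc}
\dist(\Theta_{\tilde g},\Theta_g) \longrightarrow 0 \qquad (\norm{\tilde g - g}_\infty \to 0).
\end{align}

\begin{prop} \label{prop:dense}
There is a non-empty bounded open set $\mathcal{O} \subset C^1_b(\R^7,\R^7)$ in which the functions $g_*$ with the following
property are dense: the flow $S_{g_*}$ has a periodic point $x_*$, and there are $g_n \to g_*$ in $C^1_b$ with
$\inf_n \norm{x_*}_{\Theta_{g_n}} > 0$.
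\end{prop}

\begin{proof}
As a first step, we realize $f_0$ as a return map. Write $x = (z,w) \in \mathbb{C} \times \R^5$ and start from
\[ \dot z = -z + \frac{(2+4\pi \mathrm{i})z}{1+|z|^2}, \qquad \dot w = -w. \]
The origin is hyperbolic with a two-dimensional unstable manifold. All solutions with $z \ne 0$ converge to the cycle
$\{|z| = 1, w = 0\}$. The return map $P_0$ of the section $\{z \in (0,\infty)\}$ has derivative $\e^{-1}I$ at $(1,0)$. So it
maps a small closed ball around this point into its interior, and we identify that ball with $B$ by a similarity.

By the disc theorem (Theorem~8.3.1 of~\cite{Hi}), two orientation-preserving embeddings of $B$ into $\inn B$ differ by a
compactly supported isotopy of $\inn B$. So there is such an isotopy $(\Psi_t)_{t\in[0,1]}$, constant near $t = 0$ and
$t = 1$, with $\Psi_0 = \id$ and $\Psi_1 \circ P_0 = f_0$. Take a thin flow box that ends at $B$, with coordinates
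$(t,p) \in [0,1] \times B$ in which the vector field is a constant multiple of $(1,0)$. Replace $(1,0)$ by
\begin{align} \label{eq:box}
\big(1,\ (\partial_t\Psi_t)(\Psi_t^{-1}(p))\big).
\end{align}
The result is a system~\eqref{eq:ode} with a smooth $g_0$ whose first return map on $B$ is $f_0$. Each of its bounded
complete trajectories, except for the origin, crosses $\inn B$. If $\mathcal{O}$ is a small open ball around $g_0$, then
every $g \in \mathcal{O}$ has a first return map $f_g \in \mathcal{F}$ on $B$.
\smallskip

As a second step, we show that, after shrinking $\mathcal{O}$,
\begin{align} \label{eq:dim}
\dim_H(\Theta_g \cap B) \le 3 \qquad (g \in \mathcal{O}).
\end{align}
Fix a neighborhood $V_1$ of the origin such that, for $g$ near $g_0$, all solutions that stay in $V_1$ for all sufficiently
negative times lie on the two-dimensional unstable manifold of the perturbed equilibrium. We claim that, for $g$ near
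$g_0$, every other trajectory in $\Theta_g$ meets $B$ at arbitrarily negative times.

If not, there are $g_n \to g_0$ and trajectories in $\Theta_{g_n}$ which, after a time shift, lie outside $V_1$ at time $0$
and avoid $B$ on $(-\infty,n]$. A subsequence converges to a non-zero bounded complete trajectory for $g_0$. The latter
crosses $\inn B$ transversally, a contradiction. So $\Theta_g \cap B$ is contained in the union of $\Lambda_{f_g}$ and an
immersed $C^1$ surface, and~\eqref{eq:dim} follows from~(P1).
\smallskip

As a third and last step, we prove the density. Smooth functions are dense in $\mathcal{O}$, so let $g \in \mathcal{O}$ be
smooth and fix a thin flow box for $g$ that ends at $B$. Fix also a smooth $\theta: [0,1] \to [0,1]$ that equals $0$ near
$0$ and $1$ near $1$. For a smooth $H$ that is $C^1$-close to the identity and compactly supported in $\inn B$,
use~\eqref{eq:box} with $\Psi_t := \id + \theta(t)(H - \id)$. This gives a nonlinearity $g[H]$ with return map
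$H \circ f_g$. It coincides with $g$ on a fixed neighborhood of $B$, and
\begin{align} \label{eq:realize}
\norm{g[H] - g}_{C^1} \le C\norm{H - \id}_{C^1}, \qquad \|g[H] - g[\tilde H]\|_\infty \le C\|H - \tilde H\|_\infty,
\end{align}
where $C$ depends only on the flow box and on $\theta$.

Let $\eps > 0$ be small and let $H$ be given by Lemma~\ref{lm:flex} for $f_g$. By~\eqref{eq:dim}, Lemma~\ref{lm:local}
applies to $H \circ f_g$ and $K := \Theta_{g[H]} \cap B$. Put $g_\tau := g[H_\tau \circ H]$. By~\eqref{eq:realize}, we have
$\norm{g_\tau - g}_{C^1} = O(\eps)$, and $\sup_\tau \norm{g_\tau - g[H]}_\infty \to 0$ as $\kappa \to 0$. The compact set $Z$ does
not depend on $\kappa$ and misses $\Theta_{g[H]}$. So, by~\eqref{eq:usc}, we can fix $\kappa$ so small that no
$\Theta_{g_\tau}$ meets the closed $\kappa$-neighborhood of $Z$.

Since $\Theta_{g_\tau}$ is invariant under the backward flow, Lemma~\ref{lm:local}~(iii) shows that it misses $V$ for all
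$\tau < \tau_*$. The vector fields agree near $B$ and are transverse to it. Hence these attractors even miss a fixed
neighborhood of $x_*$ in $\R^7$. Finally, $x_*$ is periodic for $g_* := g_{\tau_*}$, and $g_\tau \to g_*$ in $C^1_b$ as
$\tau \nearrow \tau_*$.
\end{proof}

Let $B_0$ be a ball in $\R^7$ that contains $\Theta_g$ for all $g \in \mathcal{O}$.

\begin{thm} \label{thm:main}
There is a non-empty open set $\mathcal{O} \subset C^1_b(\R^7,\R^7)$ such that, for every $\gamma \in \mathcal{K}$ and every
$\rho \in \mathcal{L}$, the generic $g \in \mathcal{O}$ has the following properties.
\begin{itemize}
\item[(i)] There are disturbances $u_j$ with $\norm{u_j}_\infty \to 0$ and corresponding periodic solutions $x_j$
of~\eqref{eq:ode} such that
\[ \limsup_{t\to\infty}\norm{x_j(t)}_{\Theta_g} > j\,\gamma(\norm{u_j}_\infty) \qquad (j \in \N). \]
\item[(ii)] $\limsup_{t\to\infty} \dist(S_g(t)B_0,\Theta_g)/\rho(t) = \infty$.
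\item[(iii)] $\limsup_{\tilde g \to g} \dist(\Theta_{\tilde g},\Theta_g)/\gamma(\norm{\tilde g - g}_{C^1}) = \infty$.
\end{itemize}
Moreover, $g \mapsto \Theta_g$ is discontinuous in the Hausdorff metric on a dense subset of $\mathcal{O}$.
\end{thm}

\begin{proof}
Take $\mathcal{O}$ from Proposition~\ref{prop:dense}, which directly gives the last assertion. Let $\mathcal{O}_j$ be the set
of those $g \in \mathcal{O}$ for which there are $g_* \in \mathcal{O}$, a periodic point $x_*$ of $S_{g_*}$ and a time $t \ge j$
with
\[ \norm{g - g_*}_{C^1} < 1/j, \qquad \norm{x_*}_{\Theta_g} > j\gamma(\norm{g - g_*}_{C^1}), \qquad
\norm{S_g(t)x_*}_{\Theta_g} > j\rho(t). \]
By~\eqref{eq:usc}, the function $(x,g) \mapsto \norm{x}_{\Theta_g}$ is lower semicontinuous. So $\mathcal{O}_j$ is open.

To see that it is dense, take $g_*$, $x_*$ and $g_n$ as in Proposition~\ref{prop:dense}. Choose a multiple $t \ge j$ of the
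period of $x_*$ with $j\rho(t) < \inf_n\norm{x_*}_{\Theta_{g_n}}$. Since $S_{g_n}(t)x_* \to x_*$, we have $g_n \in \mathcal{O}_j$ for
all large $n$.

Now let $g \in \bigcap_j \mathcal{O}_j$. Then~(ii) and~(iii) hold because $x_* \in \Theta_{g_*} \subset B_0$. For~(i), let
$x_j(t) := S_{g_*}(t)x_*$ with $g_*$ and $x_*$ as in the definition of $\mathcal{O}_j$. This function solves~\eqref{eq:ode} with
$u_j := (g_* - g) \circ x_j$, and $\norm{u_j}_\infty \le \norm{g - g_*}_{C^1}$.
\end{proof}

Choosing $\gamma$ and $\rho$ logarithmic, we see that the generic $g \in \mathcal{O}$ has no H\"older gain and not even a
polynomial rate of attraction. By Proposition~\ref{prop:ISS}, the residual set has to depend on $\gamma$ and $\rho$. Our
perturbations are small only in $C^1$, and we do not know whether the theorem holds in the $C^2$ topology.

\section{A characterization of linear gains}

We return to the abstract setting of Condition~\ref{cond:basic} and assume in addition that the system can be linearized
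along $\Theta$.

\begin{cond} \label{cond:lin}
\begin{itemize}
\item[(i)] Each $S(t)$ is injective on $\Theta$. We write $(a_t)_{t\in\R}$ for the trajectory in $\Theta$ with $a_0 = a$.
\item[(ii)] There are compact operators $D(t,a)$ on $X$, norm-continuous in $(t,a) \in (0,\infty) \times \Theta$ and uniformly
bounded for bounded $t$, such that for each $T > 0$ and uniformly in $a \in \Theta$
\begin{align} \label{eq:expansion}
x(T,a+w,v) = a_T + D(T,a)w + \int_0^T D(T-t,a_t)v(t)\d t + o(\norm{w} + \norm{v}_\infty).
\end{align}
\end{itemize}
\end{cond}

A vector $\xi$ is called a \emph{normal} at $a \in \Theta$ iff $\scprd{\xi,b-a} \le o(\norm{b-a})$ as $\Theta \ni b \to a$. For
example, $x - a$ is a normal at $a$ whenever $a$ is a point of $\Theta$ nearest to $x$. If $\xi$ is a normal at $a$, then
\[ \xi_t := D(t,a_{-t})^*\xi \]
is a normal at $a_{-t}$, by~\eqref{eq:expansion} and the invariance of $\Theta$. Also, $(\xi_t)_s = \xi_{t+s}$ by the chain rule.
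Taking suprema over all unit normals at all points of $\Theta$, we define
\[ m(T) := \sup \norm{\xi_T} \qquad \text{and} \qquad \Gamma(h) := \sup \int_0^\infty \norm{h^*\xi_t}\d t. \]
The function $m$ is submultiplicative. Finally, we put
\[ \gamma_h(r) := \sup\big\{ \norm{x(t,a,hu)}_\Theta : t \ge 0,\ a \in \Theta,\ \norm{u}_\infty \le r \big\}. \]
Every gain in~\eqref{eq:ISS} is at least $\gamma_h$. For scalar disturbances, we identify $h$ with an element of $X$.

\begin{lm} \label{lm:first-order}
Suppose Conditions~\ref{cond:basic} and~\ref{cond:lin} are satisfied, $h \in L(U,X)$ and $T > 0$. Then
$\liminf_{r\to0}\gamma_h(r)/r \ge \Gamma(h)$. If $\Gamma(h) < \infty$, then also
\begin{align} \label{eq:first-order}
\norm{x(T,x_0,hu)}_\Theta \le m(T)\norm{x_0}_\Theta + \Gamma(h)\norm{u}_\infty + o(\norm{x_0}_\Theta + \norm{u}_\infty).
\end{align}
\end{lm}

\begin{proof}
Let $\xi$ be a unit normal at $a$. A point $b \in \Theta$ nearest to $a + w$ satisfies $\norm{b-a} \le 2\norm{w}$, and so
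\[ \norm{a+w}_\Theta \ge \scprd{\xi,a+w-b} \ge \scprd{\xi,w} - o(\norm{w}). \]
Start at $a_{-T}$ and let $u(t)$ be $r$ times the unit vector in the direction of $h^*\xi_{T-t}$, or $0$ where the latter
vanishes. Then~\eqref{eq:expansion} gives $\gamma_h(r) \ge r\int_0^T\norm{h^*\xi_t}\d t - o(r)$. As $T$ and $\xi$ are arbitrary,
the first assertion follows.

For the second one, put $\eps := \norm{x_0}_\Theta + \norm{u}_\infty$, let $a \in \Theta$ be nearest to $x_0$, and define
\[ w(b) := D(T,b)(x_0-a) + \int_0^T D(T-t,b_t)hu(t)\d t \qquad (b \in \Theta). \]
The function $\phi(\sigma) := \norm{a_T + \sigma w(a)}_\Theta$ is Lipschitz with $\phi(0) = 0$, and the left-hand side
of~\eqref{eq:first-order} is $\phi(1) + o(\eps)$. Let $\phi$ be differentiable at $\sigma \in (0,1)$. If $\phi(\sigma) = 0$, then
$\phi'(\sigma) = 0$. Otherwise, let $b \in \Theta$ be nearest to $a_T + \sigma w(a)$. The function
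$\sigma' \mapsto \norm{a_T + \sigma' w(a) - b}$ touches $\phi$ from above at $\sigma$. So $\phi'(\sigma) = \scprd{\xi,w(a)}$ with a unit
normal $\xi$ at $b$.

Now $\norm{b - a_T} = O(\eps)$, and $S(T)$ is a homeomorphism of the compact set $\Theta$. Hence $b_{-T} - a \to 0$ uniformly as
$\eps \to 0$, and therefore $w(a) = w(b_{-T}) + o(\eps)$. Consequently,
\[ \phi'(\sigma) = \scprd{\xi_T,x_0-a} + \int_0^T\scprd{h^*\xi_{T-t},u(t)}\d t + o(\eps), \]
and integration over $\sigma$ yields~\eqref{eq:first-order}.
\end{proof}

\begin{thm} \label{thm:linear}
Suppose Conditions~\ref{cond:basic} and~\ref{cond:lin} are satisfied. Then the following statements are equivalent:
\begin{itemize}
\item[(i)] $\liminf_{r\to0}\gamma_h(r)/r < \infty$ for all $h$ in a non-meagre subset of $X$
\item[(ii)] $m(T) < 1$ for some $T > 0$
\item[(iii)] there are $C, \omega > 0$ such that
$\norm{x(t,x_0,v)}_\Theta \le C\e^{-\omega t}\norm{x_0}_\Theta + C\norm{v}_\infty$ for all $t \ge 0$, $x_0 \in X$ and
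$v \in L^\infty(\R^+_0,X)$.
\end{itemize}
In this case, $\lim_{r\to0}\gamma_h(r)/r = \Gamma(h)$ for every $h \in L(U,X)$.
\end{thm}

\begin{proof}
Clearly, (iii) implies~(i). As a first step, we show that~(i) implies~(ii). On $X$, the function $\Gamma$ is a lower
semicontinuous seminorm with values in $[0,\infty]$. It is finite on a non-meagre set by Lemma~\ref{lm:first-order}. So one
of its sublevel sets has an interior point, and it is finite everywhere.

The operators $D(1,a)$ form a compact set of compact operators. So there is an orthogonal projection $P$, whose range has a
finite orthonormal basis $h_1, \dots, h_n$, with $\norm{(I-P)D(1,a)} \le 1/2$ for all $a \in \Theta$. With
$K := \sup_{t \le 1, a \in \Theta}\norm{D(t,a)}$, we get
\[ \norm{\xi_{t+1}} \le \tfrac12\norm{\xi_t} + K\sum_{i=1}^n|\scprd{h_i,\xi_t}|. \]
Integrating over bounded intervals, we obtain $\int_0^\infty\norm{\xi_t}\d t \le K_1\norm{\xi}$ for all normals, where
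$K_1 := 1 + 2K + 2K\sum_i\Gamma(h_i)$. Since $\xi_t$ is again a normal, $I(t) := \int_t^\infty\norm{\xi_s}\d s$ satisfies
$I \le -K_1I'$. Hence $\norm{\xi_{t+1}} \le KI(t) \le KK_1\e^{-t/K_1}\norm{\xi}$, which proves~(ii).
\smallskip

As a second step, we show that~(ii) implies~(iii). By~\eqref{eq:first-order} with $h = 0$, the map $S(T)$ contracts the
distance to $\Theta$ by a fixed factor in a neighborhood of $\Theta$. Every bounded set $M$ enters this neighborhood in finite
time, and until then the distance grows at most by a constant factor. So there is a $T'$ with
$\norm{S(T')x}_\Theta \le \norm{x}_\Theta/2$ on $M$. For solutions in $M$ with $\norm{v}_\infty \le 1$, it follows that
\[ \norm{x(t+T')}_\Theta \le \tfrac12\norm{x(t)}_\Theta + L\norm{v}_\infty. \]
Together with Condition~\ref{cond:basic}, this gives the estimate in~(iii) for $\norm{v}_\infty \le 1$ and $x_0$ in any fixed
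ball, with some $\omega \le \omega_0$.

For $\norm{v}_\infty \ge 1$, the estimate is immediate from Condition~\ref{cond:basic}~(i). In the remaining case,
$\norm{v}_\infty \le 1 \le \norm{x_0}_\Theta$, define $t_0$ by $\e^{\omega_0t_0} = \norm{x_0}_\Theta$.
Condition~\ref{cond:basic}~(i) gives the estimate on $[0,t_0]$ and places $x(t_0)$ in a fixed ball. For $t \ge t_0$, we then have
$\norm{x(t)}_\Theta \le C\e^{-\omega(t-t_0)} + C\norm{v}_\infty$, and $\e^{\omega t_0} \le \norm{x_0}_\Theta$.
\smallskip

As a third and last step, we compute the slope. By~(iii) and Lemma~\ref{lm:first-order}, we have $\gamma_h(r) = O(r)$ and
$\Gamma(h) < \infty$. Since $\Theta$ is invariant, only times $t \ge T$ are needed in the definition of $\gamma_h$.
So~\eqref{eq:first-order} gives
\[ \gamma_h(r) \le m(T)\gamma_h(r) + \Gamma(h)r + o(r). \]
As $m(T) \to 0$ for $T \to \infty$, we conclude that $\limsup_{r\to0}\gamma_h(r)/r \le \Gamma(h)$. The reverse inequality is
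contained in Lemma~\ref{lm:first-order}.
\end{proof}

\section{Applications to reaction-diffusion equations}

In this section, $\Omega \subset \R^d$ is a bounded domain with smooth boundary and $d \in \N$ is arbitrary.

\subsection{Scalar equations}

In $X := L^2(\Omega)$, we consider the weak solutions of
\begin{align} \label{eq:rd}
\partial_t y = \Delta y + g(\zeta,y) + v(t,\zeta) \quad (\zeta \in \Omega), \qquad y|_{\partial\Omega} = 0.
\end{align}
We use the assumptions of Section~4.2 of~\cite{SKD}, except that $g$ may depend on $\zeta$.

\begin{cond} \label{cond:rd}
$g \in C^1(\ol\Omega \times \R)$, and there are $p \ge 2$ and $\alpha_0, \dots, \alpha_3 > 0$ such that
$-\alpha_0 - \alpha_1|r|^p \le g(\zeta,r)r \le \alpha_0 - \alpha_2|r|^p$ and $\partial_r g(\zeta,r) \le \alpha_3$ for all $\zeta$ and $r$.
\end{cond}

The undisturbed equation is called \emph{Morse--Smale} iff all its equilibria are hyperbolic and their stable and unstable
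manifolds intersect transversally. By the theorem of Brunovsk\'y and Pol\'a\v{c}ik~\cite{BrPo}, this is the case for a residual
set of $g$ in $C^k(\ol\Omega \times \R)$, $k \ge 2$, with the Whitney topology. Condition~\ref{cond:rd} defines an open subset
of that space.

\begin{cor} \label{cor:scalar}
Suppose Condition~\ref{cond:rd} is satisfied. Then Proposition~\ref{prop:ISS} and Theorem~\ref{thm:linear} apply
to~\eqref{eq:rd}. If the undisturbed equation is Morse--Smale, and hence for generic $g$, the equivalent statements of
Theorem~\ref{thm:linear} hold.
\end{cor}

\begin{proof}
As a first step, we verify the abstract conditions, except for~\eqref{eq:expansion}. Condition~\ref{cond:basic} follows from
the usual energy estimates, see~\cite{SKD} and Section~III.1 of~\cite{Te}. Since $g(\zeta,r)r < 0$ for large $|r|$, the maximum
principle shows that $\Theta$ is bounded in $L^\infty(\Omega)$. Differences of solutions in $\Theta$ thus solve linear heat
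equations with bounded potentials. Backward uniqueness (Section~III.6 of~\cite{Te}) gives Condition~\ref{cond:lin}~(i).

Let $D(t,a)$ be the solution operator of $\partial_t w = \Delta w + \partial_r g(\zeta,a_t)w$. The potentials are uniformly
bounded and, as multiplication operators, strongly continuous in $(t,a)$. Moreover, $\e^{t\Delta}$ is compact and
norm-continuous for $t > 0$. By Duhamel's formula and dominated convergence, $D(t,a)$ is therefore compact and
norm-continuous on $(0,\infty) \times \Theta$.
\smallskip

As a second step, we prove~\eqref{eq:expansion}. By the maximum principle, any two solutions satisfy the pointwise estimate
\begin{align} \label{eq:comparison}
|y(t) - \tilde y(t)| \le \e^{t(\Delta+\alpha_3)}|y(0) - \tilde y(0)| + \int_0^t \e^{(t-s)(\Delta+\alpha_3)}|v(s) - \tilde v(s)|\d s,
\end{align}
and so do solutions of the linearized equation. Put $\eps := \norm{w} + \norm{v}_\infty$, and replace $w$ and $v(t)$ by $0$ wherever
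their moduli exceed $\sqrt{\eps}$. The removed parts have $L^2$ norm at most $\eps$ and $L^1$ norm at most $\eps^{3/2}$. Their moduli
are therefore mapped by $\e^{t\Delta}$ to functions of $L^2$ norm at most $\eps\min\{1,Ct^{-d/4}\sqrt{\eps}\}$.
By~\eqref{eq:comparison}, the removal changes both sides of~\eqref{eq:expansion} by $o(\eps)$.

For the truncated data, \eqref{eq:comparison} shows that $y(t) - a_t$ is $O(\sqrt{\eps})$ in $L^\infty$ and $O(\eps)$ in $L^2$ on
$[0,T]$. As $\partial_r g$ is locally uniformly continuous, the remainder
$g(\zeta,y) - g(\zeta,a_t) - \partial_r g(\zeta,a_t)(y - a_t)$ is $o(\eps)$ in $L^2$. Duhamel's formula now gives~\eqref{eq:expansion}.
\smallskip

As a third and last step, we show that $m(T) < 1$ for some $T$ in the Morse--Smale case. We use the following standard
facts~\cite{He}, \cite{BrPo}. Each $a \in \Theta$ lies on the unstable manifold of an equilibrium, which is contained in $\Theta$,
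and on the stable manifold of an equilibrium. Let $E^u(a)$ and $E^s(a)$ be the two tangent spaces at $a$. The linearized
equation along $(a_t)_{t\le0}$ has an exponential dichotomy with unstable space $E^u(a)$, and its solutions starting in $E^s(a)$
decay as $t \to \infty$. By transversality, $E^u(a) + E^s(a)$ is dense in $X$.

Two things follow. First, a normal $\xi$ at $a$ annihilates $E^u(a)$, and so $\sup_t\norm{\xi_t} < \infty$ by the dichotomy. Second,
every bounded sequence $(\eta_j)_{j\in\Z}$ with $\eta_{j+1} = D(1,a_{-j-1})^*\eta_j$ has $\eta_0 = 0$. Indeed, its pairing with solutions
of the linearized equation is constant, so that $\eta_0$ annihilates both $E^u(a)$ and $E^s(a)$.

Arguing as in~\cite{SS}, we conclude that there is a $T$ such that all normals satisfy
\begin{align} \label{eq:half}
\sup_{t\ge T}\norm{\xi_t} \le \tfrac12\sup_{t\ge0}\norm{\xi_t}.
\end{align}
Otherwise there would be normals $\xi^n$ and times $t_n \to \infty$ with $\sup_t\norm{\xi^n_t} = 1$ and $\|\xi^n_{t_n}\| > 1/2$. For each
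$j \in \Z$, the vectors $\xi^n_{t_n+j}$ lie in a compact set, because the operators $D(1,a)^*$ form a compact set of compact
operators. A diagonal subsequence of these vectors and their base points would converge to a bounded sequence $(\eta_j)$ as
above with $\eta_0 \ne 0$.

By~\eqref{eq:half}, we have $\sup_{t\ge0}\norm{\xi_t} = \sup_{t\le T}\norm{\xi_t} \le K\norm{\xi}$ with $K$ independent of $\xi$.
Applying~\eqref{eq:half} to the normals $\xi_T, \xi_{2T}, \dots$ as well, we obtain $m(jT) \le 2^{-j}K$.
\end{proof}

\subsection{Systems}

For systems, the situation is entirely different. In $X := L^2(\Omega,\R^7)$, consider
\begin{align} \label{eq:rds}
\partial_t y = \nu\Delta y - y + g(y) + u(t), \qquad \partial_n y|_{\partial\Omega} = 0,
\end{align}
with disturbances $u(t) \in \R^7$.

\begin{cor}
Let $\mathcal{O}$ be the set from Proposition~\ref{prop:dense} and let $\nu$ be sufficiently large. Then~\eqref{eq:rds} is
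input-to-state stable w.r.t.~its global attractor for every $g \in \mathcal{O}$, and all assertions of Theorem~\ref{thm:main} hold
for~\eqref{eq:rds} in place of~\eqref{eq:ode}.
\end{cor}

\begin{proof}
Condition~\ref{cond:basic} holds because $g$ is bounded and globally Lipschitz and the semigroup is compact and exponentially
stable. So Proposition~\ref{prop:ISS} applies.

Let $\lambda_1$ be the smallest positive Neumann eigenvalue of $-\Delta$ and suppose that
$\nu\lambda_1 \ge \sup_{g\in\mathcal{O}}\norm{Dg}_\infty$. As in~\cite{CHS}, the deviation $w := y - \ol y$ of a solution from its
spatial mean satisfies
\[ \frac12\frac{\mathrm{d}}{\mathrm{d}t}\norm{w}^2 \le -(\nu\lambda_1 + 1)\norm{w}^2 + \scprd{g(y) - g(\ol y),w} \le -\norm{w}^2. \]
So all bounded complete solutions are spatially constant. The spatially constant solutions of~\eqref{eq:rds} are exactly the
solutions of~\eqref{eq:ode}. Hence the global attractor of~\eqref{eq:rds} consists of the constant functions with values in
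$\Theta_g$, and the assertions of Theorem~\ref{thm:main} carry over.
\end{proof}

\end{document}
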